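\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^2}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb R)}
\newcommand{\BH}{\mathcal{BH}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title[Prescribing cone angles with given holonomy]{Prescribing the cone angles of branched hyperbolic structures with given holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a branched hyperbolic structure on a closed surface can be deformed, with constant holonomy, into any stratum with the same total branching order, subject to a single obstruction: if the holonomy group is discrete, no local degree can exceed the degree of the map to the quotient orbifold. In particular, every non-discrete holonomy is the holonomy of a hyperbolic metric with one cone point. For discrete representations, with or without torsion, we determine the image of the holonomy map on every stratum. The proof moves one simple branch point at a time and makes no use of mapping class group dynamics.
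\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$. A \emph{branched hyperbolic structure} on $S$ is a hyperbolic metric with finitely many cone points, of angles $2\pi(k_1+1),\dots,2\pi(k_n+1)$, where the $k_i$ are positive integers. It has a holonomy representation $\rho\colon\pi_1(S)\to\PSL$, and the representations obtained in this way are called \emph{geometrisable}. The orders $k_i$ form a partition $\mu$ of the \emph{total branching order} $b$, and the structures with a given partition form the \emph{stratum} $\BH(\mu)$. The holonomy determines $b$, because its volume and its Euler number satisfy
\begin{equation}\label{eq:GB}
\vol(\rho)=-2\pi e(\rho)=2\pi(2g-2-b),
\end{equation}
which is also the area of the structure. This paper determines what else the holonomy says about the cone angles. For a representation $\rho$ of positive volume with image $G$, put
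\[
d(\rho)=\frac{\vol(\rho)}{\vol(G\backslash\HH)}\quad\text{if $G$ is discrete},\qquad d(\rho)=\infty\quad\text{otherwise}.
\]

\begin{thma}\label{thm:A}
Let $\sigma$ be a branched hyperbolic structure on $S$ with holonomy $\rho$ and total branching order $b\ge1$, and let $\mu=(k_1,\dots,k_n)$ be a partition of $b$. The following are equivalent.
\begin{enumerate}
\item The structure $\sigma$ is joined to a structure in $\BH(\mu)$ by a path of branched hyperbolic structures with holonomy $\rho$.
\item Some structure in $\BH(\mu)$ has holonomy $\rho$.
\item We have $k_i+1\le d(\rho)$ for every $i$.
\end{enumerate}
\end{thma}

There is no hypothesis on $\rho$ beyond its being a holonomy. Its image may be dense or contain torsion, and it may kill simple closed curves. Moreover, by (1), \emph{every} path component of a fibre of the holonomy map meets every stratum allowed by (3).

\subsection{Origin of the problem and motivations}

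\subsubsection{Haupt's theorem and its refinement}
Haupt \cite{Hau} characterised the periods of holomorphic $1$-forms. Bainbridge--Johnson--Judge--Park \cite{BJJP} and Le Fils \cite{LF1} showed that prescribing the orders of the zeros adds one obstruction: when the periods form a lattice, each order must be smaller than the degree of the map to the quotient torus. In that setting the mapping class group acts linearly on the periods, and its orbits are well understood. Le Fils \cite{LF2} also solved the corresponding problem for branched complex projective structures. His result does not apply here, since a projective developing map with real holonomy need not take values in $\HH$. The stratum-wise problem for hyperbolic structures goes back to a question of Faraco and Rungi; see \cite[\S1.1.5]{Far}.

\subsubsection{Goldman's conjecture}
Tan \cite{Tan} found representations of positive volume which are not geometrisable. Goldman \cite{Gol} conjectured that this never happens when the image is dense. Deroin and Tholozan \cite{DT} conjectured more precisely that the only exceptions are the non-faithful representations with $d(\rho)=1$, and proved this for $b=1$. Faraco \cite{Far} proved their conjecture for discrete representations, and Lin \cite{Lin} proved that almost every representation of positive volume is geometrisable. For $b\ge2$, these existence theorems do not control the individual cone angles.

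\subsection{Discrete representations and symmetric structures}
For discrete representations with torsion-free image, the possible strata were determined in \cite[Theorem 3]{Far}. The proof uses the Gabai--Kazez classification of maps of surfaces \cite{GK}, which does not cover orbifold targets. In the presence of torsion, \cite[Theorem 4]{Far} therefore has an additional condition, namely the existence of a symmetric realisation in the lifted stratum on a finite cover. Whether this condition can be removed is left open there. We show that it can.

\begin{thma}\label{thm:B}
Let $\rho\colon\pi_1(S)\to\PSL$ have discrete image $G$, and let $\mu=(k_1,\dots,k_n)$ be a partition of $b$, where $0<b<2g-2$. Then $\rho$ is the holonomy of a structure in $\BH(\mu)$ if and only if
\[
e(\rho)=\chi(S)+b\qquad\text{and}\qquad k_i+1\le d(\rho)\ \text{ for every }i.
\]
In that case, for each normal subgroup $H$ of finite index in $G$, the restriction of $\rho$ to $\rho^{-1}(H)$ has a $G/H$-invariant realisation in the lifted stratum.
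\end{thma}

\subsection{Non-discrete representations}
Away from the discrete locus, all strata with the same $b$ have the same image under the holonomy map. The stratum with one cone point then gives an elementary criterion for geometrisability. Consider a triangulation of $S$ with one vertex, and identify the lifts of the vertex with $\pi_1(S)$. Call the triangulation \emph{$\rho$-positive} if, for some $x\in\HH$, the map $\gamma\mapsto\rho(\gamma)x$ sends the vertices of each positively oriented triangle of the universal cover to those of a non-degenerate, positively oriented triangle of $\HH$.

\begin{thma}\label{thm:C}
Let $0<b<2g-2$, and let $\rho$ be a non-discrete representation with $e(\rho)=\chi(S)+b$. The following are equivalent.
\begin{enumerate}
\item The representation $\rho$ is geometrisable.
\item It is the holonomy of a structure in $\BH(\mu)$ for every partition $\mu$ of $b$.
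\item The surface $S$ has a $\rho$-positive triangulation with one vertex.
\end{enumerate}
Almost every representation of Euler number $\chi(S)+b$ has these properties.
\end{thma}

We do not prove Goldman's conjecture here. Theorem~\ref{thm:C} shows that it is equivalent to its refinement for every stratum.

\subsection{Idea of the proof}
A \emph{patch} is a connected subsurface on which the developing map is a branched covering of a disc. Inside a patch of degree $N$, the branch points can be regrouped at will, as long as no local degree exceeds $N$. We therefore look for a patch which contains all the branch points and has the largest possible degree.

Our tool is the movement of a simple branch point along a pair of twin paths; see Tan \cite{Tan} and Calsamiglia--Deroin--Francaviglia \cite{CDF}. The latter used it to merge branch points of projective structures with quasi-Fuchsian holonomy. Lin \cite{Lin} used it over long distances, with a lower bound on the injectivity radius, when no simple closed curve is elliptic. For a general holonomy the surface may degenerate during a long movement. We show that it does not, provided the moving point keeps away from the other branch points and its developed image does not converge to an elliptic fixed point.

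The argument then has two stages. First we bring the branch points into a patch one at a time, going round small balls which protect the others. Then we take one point out and bring it back along a path whose twin does not return to the patch, which raises the degree by one. If no such path exists, we prove that the holonomy is discrete and that the degree is already $d(\rho)$.

\subsection{Structure of the paper}
In \S\ref{sec:background} we fix conventions and recall the degree obstruction. Patches and movements of branch points are studied in \S\ref{sec:tools}. Theorem~\ref{thm:A} is proved in \S\ref{sec:main}, and Theorems~\ref{thm:B} and~\ref{thm:C} in \S\ref{sec:consequences}. The existence theorems of \cite{Far} and \cite{Lin} are used only in that last section.

\section{Hyperbolic structures}\label{sec:background}

\subsection{Developing maps and deformations}
Write $\Gamma=\pi_1(S)$. We describe a structure $\sigma$ by its developing map $\dev\colon\widetilde S\to\HH$. This is a $\rho$-equivariant map which is locally of the form $\zeta\mapsto\zeta^{k+1}$ in oriented topological coordinates. A point with $k\ge1$ is a \emph{branch point} of order $k$, and it is \emph{simple} if $k=1$. Distances on $S$ and $\widetilde S$ refer to the pulled-back metric, for which $\widetilde S$ is $\mathrm{CAT}(-1)$.

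A \emph{chart} is a single-valued branch of $\dev$ on a connected subsurface of $S$. Two charts on the same subsurface differ by an element of $G=\rho(\Gamma)$. We write
\[
F=\{x\in\HH:\gamma x=x\text{ for some }\gamma\in G\setminus\{1\}\}.
\]
This set is countable and $G$-invariant, and it may be dense.

A \emph{deformation} of $\sigma$ is a structure joined to $\sigma$ by a path of $\rho$-equivariant developing maps, continuous for the compact-open topology. For example, a small local perturbation of $\zeta^{k+1}$ splits a branch point of order $k$ into $k$ simple ones.

\subsection{The degree}
The following observation is \cite[Proposition 6.1]{Far}.

\begin{lem}\label{lem:necessary}
If $G$ is discrete, then $\dev$ induces a branched covering $S\to G\backslash\HH$ of degree $d(\rho)$. In particular, every branch point has order at most $d(\rho)-1$.
\end{lem}

\begin{proof}
The induced map is non-constant and holomorphic for the complex structure of $\sigma$, so it is a branched covering of compact Riemann surfaces. Its degree is the ratio of the areas. Its local degree at a branch point of order $k$ is a multiple of $k+1$.
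\end{proof}

\section{Patches and movements of branch points}\label{sec:tools}

\subsection{Patches}

\begin{defn}
A \emph{patch} is a compact connected subsurface $U\subset S$, with no branch point on $\partial U$, together with a chart $f$ which is a branched covering of $U$ onto a closed topological disc $D\subset\HH$. Its \emph{degree} is that of $f$, and its \emph{weight} is the sum of the orders of the branch points in $U$. It is \emph{round} if $D$ is a metric disc whose centre, always denoted by $z$, is not in $F$.
\end{defn}

Let $U$ have degree $N$, weight $w$, genus $h$ and $m$ boundary components. Going round $\partial D$ permutes the fibre over a point of $\partial D$ by a permutation with $m$ cycles, the \emph{boundary monodromy}. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
w=N+m-2+2h.
\end{equation}
Composing $f$ with an isotopy of $D$ fixed on $\partial D$ gives a deformation. We can thus move all the branch values into the interior of any subdisc $D'\subset D$, and $f^{-1}(D')$ is then a patch of the same degree and weight. In particular, a patch can always be made round, with $D$ as small as we wish.

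\begin{lem}\label{lem:replace}
Let $f\colon U\to D$ be a patch of $\sigma$. Let $f'\colon U'\to D$ be a connected branched covering of the same weight, whose restriction over $\partial D$ is identified with that of $f$. Then the surface obtained by replacing $U$ with $U'$ is, for a suitable marking, a deformation of $\sigma$.
\end{lem}

\begin{proof}
After splitting branch points and moving them, both coverings have $w$ simple branch points over the same $w$ distinct values. They are then described by two $w$-tuples of transpositions which generate the symmetric group of the fibre and have the same product. The braid group acts transitively on the set of such tuples \cite{Klu}, and every braid is realised by an isotopy of $D$ fixed on $\partial D$.
\end{proof}

\subsection{Products of cycles}
The next lemma is of a classical kind; compare \cite{Boc} for two factors. We deduce it from the fact that every even permutation of $p$ letters is a product of two $p$-cycles \cite{Ber}. Fixed points are counted as cycles.

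\begin{lem}\label{lem:cycles}
Let $\tau\in\mathfrak S_N$ have $m$ cycles. Let $k_1,\dots,k_n\in\{1,\dots,N-1\}$, $n\ge1$, have sum $w$, and suppose that $w-(N+m-2)$ is even and non-negative. Then $\tau=c_1\cdots c_n$, where $c_i$ is a $(k_i+1)$-cycle and the $c_i$ generate a transitive group.
\end{lem}

\begin{proof}
We first treat two factors, of lengths $k+1$ and $l+1$, allowing $k$ or $l$ to be zero. Put $p=k+l+2-N$. Then $m\le p\le N$, and $p-m$ is even. Shorten the cycles of $\tau$, keeping each one non-empty, to get a permutation of $p$ letters. It is even, so it is a product $cc'$ of two $p$-cycles. Let $x$ be a new letter and $y$ one of the $p$ initial letters. Replacing $c$ by $(x\,y)c$, or $c'$ by $c'(x\,y)$, lengthens by one both that factor and the cycle of the product through $y$. We do this $N-1-l$ times to $c$ and $N-1-k$ times to $c'$, which is $N-p$ times in all, so as to restore the cycle type of $\tau$. The factors now have the required lengths, and their supports overlap and cover all the letters. Conjugating gives the result.

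In general we use induction on $n$, and put $l=w-k_1$. If $l\le N-1$, apply the case of two factors to $k_1$ and $l$. Then write the $(l+1)$-cycle as a product of cycles of lengths $k_2+1,\dots,k_n+1$, each sharing one letter with the next.

If $l\ge N$, it suffices to find a $(k_1+1)$-cycle $c_1$ such that $c_1^{-1}\tau$ has at most $l-N+2$ cycles. Indeed, the parity condition is automatic, so the induction hypothesis then applies to $c_1^{-1}\tau$. When $k_1<m$, take the letters of $c_1$ in distinct cycles of $\tau$. This leaves $m-k_1\le l-N+2$ cycles. When $k_1\ge m$, apply the case of two factors to $k_1$ and whichever of $N-1$, $N-2$ has the right parity. This leaves at most two cycles.
\end{proof}

\subsection{Moving a simple branch point}\label{ssec:moves}
Let $q$ be a simple branch point with lift $\tilde q$, and let $c$ be an embedded arc in $\HH$ starting at $\dev(\tilde q)$. As long as they meet no further branch point, there are two lifts of $c$ starting at $\tilde q$. Their projections $\alpha,\alpha'$ to $S$ are called \emph{twins}.

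Suppose that $\alpha\cup\alpha'$ is an embedded arc containing no other branch point. A thin neighbourhood of it is then a patch of degree two, and pushing the branch value along $c$ gives a deformation. We call this a \emph{move} of $q$ along $c$, with \emph{slit} $\alpha\cup\alpha'$. Its \emph{length} is that of $c$. Equivalently, we cut along the slit and glue the left bank of each twin to the right bank of the other. The old branch point splits into two regular points, and the two ends of the slit become the new branch point, still denoted by $q$. The lift $\tilde q$ follows the move. The metric and the developing map are unchanged off the slit.

Let $r(\sigma)$ be the smaller of the distance from $q$ to the other branch points and half the length of the shortest essential loop based at $q$. A closed ball about $q$ of radius less than $r(\sigma)$ is a patch of degree two. Hence $q$ can be moved along any geodesic segment of length $t<r(\sigma)$, and this decreases $r$ by at most $t$.

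\begin{lem}\label{lem:absorb}
Let $f\colon U\to D$ be a round patch of degree $N$ and weight $w$, and let $q\notin U$ be a simple branch point. Let $\alpha,\alpha'$ be geodesic twins of length less than $r(\sigma)$ which do not meet $U$ before their endpoints $y,y'$. Suppose that $y\in\partial U$ and that either
\begin{enumerate}
\item $y'\notin U$, or
\item $y'\in\partial U$, and both twins meet $\partial U$ orthogonally.
\end{enumerate}
Then some deformation of $\sigma$ has a patch of weight $w+1$. Its degree is $N+1$ in case \textup{(1)} and $N$ in case \textup{(2)}.
\end{lem}

\begin{proof}
Let $\varphi$ be the chart along $\alpha\cup\alpha'$ which extends $f$ at $y$. It maps both twins to a segment $c$ ending at $x=f(y)$. In case (2), write $\varphi=\gamma\circ f$ at $y'$, with $\gamma\in G$. The segment $c$ arrives orthogonally at both $D$ and $\gamma D$ at the point $x$, so $\gamma z=z$. As $z\notin F$, we get $\gamma=1$.

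Choose a small metric disc $D'$ centred at $x$. The points of $f^{-1}(x)\cup\{y'\}$ have disjoint neighbourhoods which the extensions of $f$ and $\varphi$ map homeomorphically onto $D'$. There are $N+1$ of them in case (1) and $N$ in case (2). If $D'$ is small enough, their union $E$ meets $U$ exactly in $f^{-1}(D\cap D')$, and meets the twins only in their final segments.

Move $q$ along $c$ to an interior point of $D'$ just short of $x$. This leaves $U$ untouched and joins the neighbourhoods of $y$ and $y'$ by a simple branch point. Then move the branch values of $f$ into the interior of $D\cap D'$, which makes $f^{-1}(D\cap D')$ connected. These two operations turn $E$ into the required patch over $D'$.
\end{proof}

\subsection{Infinite sequences of moves}
To carry $q$ over a long distance we shall use many short moves. The following lemma prevents them from accumulating at a degenerate surface.

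\begin{lem}\label{lem:zeno}
Let $(\sigma_j,\tilde q_j)_{j\ge0}$ be an infinite sequence of structures with a chosen lift of the simple branch point $q$. Suppose that $(\sigma_{j+1},\tilde q_{j+1})$ is obtained from $(\sigma_j,\tilde q_j)$ either by a move of $q$ of length $t_j>0$, or by keeping the structure and passing to another lift at distance $t_j$. Assume that
\begin{enumerate}
\item $\sum t_j<\infty$, and the limit $x_\infty$ of the points $x_j=\dev_j(\tilde q_j)$ is not in $F$;
\item $q$ stays at distance at least $\eta>0$ from the other branch points.
\end{enumerate}
Then $\inf_j r(\sigma_j)>0$. Moreover, from some index on there is no change of lift, and all the slits lie in one patch of degree two.
\end{lem}

\begin{proof}
Put $\varepsilon_j=\sum_{i\ge j}t_i$. Let $B_j(s)$ be the ball of radius $s$ about $q$ in $\sigma_j$, and let $a_j(s)$ be its area. Decreasing $\eta$, we may assume that $4\pi(\cosh\eta-1)<\vol(\rho)$, so that $B_j(\eta)\neq S$. Every point of the slit of a move is within the length of the move from both the old and the new position of $q$. Hence the distance to $q$ changes by at most that length, and
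\begin{equation}\label{eq:area}
a_j(\eta)\ge a_i(\eta-\varepsilon_i)>0\qquad\text{whenever $j\ge i$ and $\varepsilon_i<\eta$}.
\end{equation}

Let $\Gamma_j\le\Gamma$ be generated by the elements $\gamma$ with $\dist(\tilde q_j,\gamma\tilde q_j)<4\varepsilon_j$ in $\sigma_j$. Then $\Gamma_{j+1}\le\Gamma_j$. For a change of lift, this holds because the two lifts differ by an element of $\Gamma_j$. For a move, take a path of length less than $4\varepsilon_{j+1}$ from $\tilde q_{j+1}$ to $\gamma\tilde q_{j+1}$, and list the lifts of the slit which it visits. In $\sigma_j$, two consecutive ones contain lifts of $q$ at distance less than $4\varepsilon_{j+1}+2t_j<4\varepsilon_j$. Thus $\gamma\in\Gamma_j$.

We claim that $\Gamma_j$ is eventually cyclic. The proof uses Fiala's inequality \cite{Fia}, which is elementary here. For $s<\eta$, the boundary of $B_j(s)$ consists of circular arcs meeting on the cut locus of $q$, which is a finite geodesic graph in this range. So $a_j$ is $C^1$ and piecewise smooth, and $a_j'(s)\le4\pi\sinh s$ is the length of the boundary. Let $\kappa$ be the geodesic curvature of the arcs, and let $\pi+\theta_i$ be the interior angles at the corners. For all but finitely many $s$ we have $0<\theta_i<\pi$, and first variation and Gauss--Bonnet give
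\[
a_j''(s)=\int\kappa-2\sum_i\tan\frac{\theta_i}{2}\le\int\kappa-\sum_i\theta_i=2\pi\chi(B_j(s))+2\pi+a_j(s).
\]
The term $2\pi$ comes from $q$, the only branch point in the ball. If $\Gamma_j$ is not cyclic, then $\chi(B_j(s))\le-1$ for $2\varepsilon_j<s<\eta$. Hence $a_j''\le a_j$ on that interval, and
\[
a_j(\eta)\le e^{\eta}\bigl(a_j(2\varepsilon_j)+a_j'(2\varepsilon_j)\bigr)=O(\varepsilon_j).
\]
For large $j$ this contradicts \eqref{eq:area}, which proves the claim.

Suppose that no $\Gamma_j$ is trivial. For large $j$, the shortest essential loop at $q$ in $\sigma_j$ is then a simple geodesic loop of length less than $4\varepsilon_j$, with no branch point in its interior. Its class lies in $\Gamma_j$ and is not a proper power in $\Gamma$. As the $\Gamma_j$ are eventually cyclic and decrease, this class is $\gamma^{\pm1}$ for one fixed $\gamma$. The loop develops to a geodesic segment, so
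\[
0<\dist(x_j,\rho(\gamma)x_j)<4\varepsilon_j .
\]
Thus $\rho(\gamma)$ is non-trivial and fixes $x_\infty$, contrary to (1).

Therefore $\Gamma_j$ is trivial for some $j$ with $2\varepsilon_j<\eta$, and then $r(\sigma_j)\ge2\varepsilon_j$. The remaining steps have total length $\varepsilon_j$. So $r$ stays at least $\varepsilon_j$, no further change of lift is possible, and all later slits lie in the closed ball $B_j(3\varepsilon_j/2)$.
\end{proof}

\section{Deformation into prescribed strata}\label{sec:main}

In this section $\sigma$ has holonomy $\rho$ and total branching order $b\ge1$. Theorem~\ref{thm:A} will follow from the next statement, which is proved in \S\S\ref{ssec:gather}--\ref{ssec:completion}.

\begin{prop}\label{prop:main}
Some deformation of $\sigma$ has a patch of weight $b$ and degree $\min\{b+1,d(\rho)\}$.
\end{prop}

\subsection{Gathering the branch points}\label{ssec:gather}

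\begin{lem}\label{lem:gather}
Some deformation of $\sigma$ has a patch of weight $b$.
\end{lem}

\begin{proof}
A small disc about a regular point is a patch of weight zero. So it suffices to start from a round patch $f\colon U\to D$ of weight $w<b$ and to produce a patch of weight $w+1$.

\smallskip
\emph{Preparation.}
Split the branch points outside $U$ into simple ones. Move them slightly, so that none of them develops into the countable union of the geodesic lines through a point of $Gz$ and a point of $F$. We still call this structure $\sigma$, and we put
\[
\Omega_s=\{y\in S:\dist(y,U)<s\},
\]
the distance being that of $\sigma$.

Let $q$ be a branch point outside $U$ at minimal distance $\ell$ from $U$. Let $\beta\colon[0,\ell]\to S$ be a shortest path from $U$ to $q$. Continuing $f$ along $\beta$ develops it to a segment $c\colon[0,\ell]\to\HH$ of a ray issuing from $z$, with $\dist(c(s),D)=s$. By our choice of positions, $c$ misses $F$.

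As a first step, move $q$ back along $c$ to $c(s_0)$, for some $s_0<\ell$ close to $\ell$. The slit misses $\Omega_{s_0}$. Now choose $0<\eta<s_0/3$ so small that the following hold in $\sigma$.
\begin{enumerate}
\item[(a)] The continuation of $f$ maps a neighbourhood $V$ of $\beta([0,s_0])$ homeomorphically onto the $3\eta$-neighbourhood of $c([0,s_0])$, and $\dist(y,U)=\dist(f(y),D)$ for $y\in V$.
\item[(b)] For $0<s\le3\eta$, the closure of $\Omega_s$ is a round patch of weight $w$.
\item[(c)] The closed balls $B_i$ of radius $\eta$ about the branch points outside $U\cup\{q\}$ are disjoint patches of degree two. They miss $\Omega_{s_0}$ and the slit of the first step.
\end{enumerate}
For (a), note that each point of $\beta([0,s_0])$ has a unique shortest path to $U$, because $\beta$ continues to minimise beyond it. Shortest paths from nearby points therefore stay close to $\beta$.

Say that a structure obtained from $\sigma$ by moves of $q$ is \emph{at level $s$} if the following hold:
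\begin{itemize}
\item no slit has met $\Omega_s$ or the interior of any $B_i$;
\item the closed balls $B_i$ are still embedded, and are disjoint from each other and from $\Omega_s$;
\item $q$ is the endpoint of $\beta|_{[0,s)}$.
\end{itemize}
In such a structure, $\Omega_s$ is still the open $s$-neighbourhood of $U$, and $\dist(q,U)=s$. We use the chart at $q$ which continues $f$ along $\beta$, so that $q$ develops to $c(s)$. After the first step we are at level $s_0$. As long as $s>3\eta$, we lower the level by one of the two steps below. Let $\alpha$ be the path which runs from $q$ back along $\beta$, and let $\alpha'$ be its twin.

\smallskip
\emph{Straight step.}
Suppose that an initial segment of $\alpha'$ misses the interiors of the $B_i$. Let $t$ be the largest length of such a segment subject to $t\le\min\{r/2,\eta\}$, where $r$ refers to the current structure. Move $q$ to $c(s')$, where $s'=s-t$. Since $\dist(q,U)=s$, the slit misses $\Omega_{s'}$.

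\smallskip
\emph{Detour.}
Otherwise $q$ lies on some $\partial B_i$, and $\alpha'$ enters $B_i$ at once. This ball develops to a disc $\Delta$ of radius $\eta$, which $c$ crosses along a chord $c([s',s])$ with $s-2\eta\le s'<s$. Let $A$ be a shortest arc of $\partial\Delta$ from $c(s)$ to $c(s')$. On $\partial\Delta$, the distance to $z$ has only two critical points, which lie on the line through $z$ and the centre of $\Delta$. The chord does not cross this line, so the distance to $D$ decreases strictly along $A$.

By (a), one lift of $A$ from $q$ is an embedded arc which, apart from $q$, lies in $V\cap\Omega_s$ and misses $\Omega_{s'}$. The other lift is an embedded arc of $\partial B_i$, and so misses $\Omega_s$. These twins meet only at $q$ and contain no other branch point. We move $q$ along $A$.

\smallskip
In both steps the slit misses $\Omega_{s'}$ and the interiors of the balls. Moreover, one twin lies in $\Omega_s$ apart from its initial point, so the regluing identifies no two points of $\bigcup B_i$. The new structure is therefore at level $s'$, and $s'>\eta$.

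\smallskip
\emph{Termination.}
Suppose that the process goes on forever. The length of each move is at most a constant times the drop in level, so the total length is finite. The developed positions of $q$ converge to a point of $c$, which is not in $F$. Also, $q$ stays at distance at least $\eta$ from the other branch points. By Lemma~\ref{lem:zeno}, $r$ is bounded below, and from some moment on all slits lie in a patch $W$ of degree two.

The lengths of the steps tend to zero, and a straight step shorter than $\min\{r/2,\eta\}$ is followed by a detour. So there are infinitely many detours. At the moment just mentioned, only finitely many lifts of the $B_i$ meet the chosen lift of $W$. The interiors of the balls are never cut, and moves do not change the developing map off the slits. Hence every later disc $\Delta$ is the developed image of one of these lifts. But each disc is used at most once, because it meets $c$ in a single chord. This is a contradiction.

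We thus reach a level $s\in(\eta,3\eta]$. Take $0<t<\min\{r,s\}$, and let $U'$ be the closure of $\Omega_{s-t}$, which is a round patch by (b). The twins $\alpha,\alpha'$ of length $t$ cannot meet $U'$ before their endpoints. The first ends orthogonally on $\partial U'$. If the second also ends on $\partial U'$, then it is a shortest path to $U'$, so it is orthogonal too. Lemma~\ref{lem:absorb} now gives a patch of weight $w+1$.
\end{proof}

\subsection{Gaining a sheet}\label{ssec:gain}
Suppose now that a round patch $U$ contains all the branch points except for one simple branch point $q$. Suppose also that some geodesic from $q$ reaches $U$ while its twin does not. We would like to move $q$ along it. The difficulty is that $q$ may cross the later parts of the twins and divert them. To deal with this, we follow all possible diversions at once.

Fix a geodesic segment $c\colon[0,\ell]\to\HH$ which misses $F$, and let $\tilde q$ be a lift of $q$ with $\dev(\tilde q)=c(u)$. A \emph{trajectory} from $\tilde q$ is a lift to $\widetilde S$ of $c|_{[u,\ell]}$ which starts at $\tilde q$ and is stopped if it meets the preimage of $U$. It may pass through other lifts of $q$, and at each of them it can continue in two ways. Its \emph{value} is the parameter at which it meets the preimage of $U$, or $\infty$ if there is none. Distinct lifts of $q$ are at least $2r(\sigma)$ apart, so there are finitely many trajectories from $\tilde q$. We call $\tilde q$ \emph{active} if two of them have different values.

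\begin{lem}\label{lem:gain}
If $U$ has degree $N$ and some lift of $q$ is active, then some deformation of the structure has a patch of weight $b$ and degree $N+1$.
\end{lem}

\begin{proof}
Call a lift \emph{clean} if no other lift on its trajectories is active. All trajectories leaving a clean lift in the same direction have the same value, so a clean lift has a well-defined pair of values. Any active lift is either clean or has a clean active lift on one of its trajectories.

Let $\tilde q$ be clean and active, over $c(u)$, with values $v_1<v_2$, and put $r=r(\sigma)$. If $v_1-u<r$, the twins over $c([u,v_1])$ satisfy Lemma~\ref{lem:absorb}(1), and we are done. Otherwise, for $0\le t\le r/2$, let $(\sigma_t,\tilde q_t)$ be obtained by moving $q$ to $c(u+t)$. The slit misses $U$. There are two cases.

Suppose first that $\tilde q_t$ fails to be clean for some $t$. We stop at $\sigma_t$ and pass to a clean active lift on a trajectory from $\tilde q_t$. Its parameter along $c$ exceeds $u$ by at least $2r(\sigma_t)\ge r$.

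Suppose next that $\tilde q_t$ is clean for all $t$. We claim that its pair of values is locally constant. Fix $t$, and let $W$ be a ball about $q$ in $\sigma_t$ which is a patch of degree two disjoint from $U$. Take $W$ so small that a trajectory from $\tilde q_t$ meets a lift of $W$ only if it contains its centre. For $t'$ close to $t$, the structures $\sigma_{t'}$ and $\sigma_t$ differ only inside $W$. In either structure, a trajectory can leave such a lift of $W$ only through one of the two boundary points over the point where $c$ leaves the developed disc. In $\sigma_t$ both exits are available. Hence every trajectory from $\tilde q_{t'}$ agrees, outside the lifts of $W$, with a trajectory from $\tilde q_t$, and has the same value. The two directions at $\tilde q_{t'}$ lead to the two exits from the first lift of $W$, so the claim follows. Thus $\tilde q_{r/2}$ is clean and active, and we pass to $(\sigma_{r/2},\tilde q_{r/2})$.

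In both cases we obtain a new clean active lift, the patch $U$ is untouched, and the parameter has increased by at least $r/2$. Suppose that this can be repeated forever. Since the parameter is bounded by $\ell$, the successive values of $r$ tend to zero. On the other hand, the moves and changes of lift have total length at most $\ell$, and the developed positions converge to a point of $c$. The other branch points stay inside $U$, at a fixed distance from $\partial U$. This contradicts Lemma~\ref{lem:zeno}.
\end{proof}

\subsection{Saturated patches}\label{ssec:saturated}
Let $f\colon U\to D$ be a round patch of weight $b$ and degree $N$. Remove the interior of $U$, and cap off each boundary circle with the covering of $D$ of the same degree branched only over $z$. We obtain a closed branched hyperbolic surface $\widehat S$, possibly disconnected, with the same area as $S$. Let $P\subset\widehat S$ be the set of centres of the caps. It contains all the branch points of $\widehat S$. We still write $f$ for the projection of the caps to $D$. Moving the branch values towards $z$ and shrinking $D$ does not change $\widehat S$.

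For each direction at $z$, there are $N$ geodesic rays issuing from $P$ in that direction. We call them \emph{parallel}, and we label them by the points where they first cross $\partial U$. A \emph{connection} is a geodesic segment with endpoints in $P$ and no other point in $P$. There are finitely many connections of length less than any given bound.

\begin{defn}
The patch $U$ is \emph{saturated} if every segment which is parallel to a connection and has the same length is also a connection.
\end{defn}

\begin{lem}\label{lem:unsaturated}
If $N\le b$ and $U$ is not saturated, then some deformation of the structure has a patch of weight $b$ and degree $N+1$.
\end{lem}

\begin{proof}
Choose a direction in which saturation fails, and let $\ell$ be the first time at which one of the $N$ rays in that direction returns to $P$. The set $I$ of rays which return at time $\ell$ is non-empty and proper. Let $\tau$ be the boundary monodromy, acting on the labels of the rays, and let $m$ be its number of cycles.

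We choose $i\in I$ and $j\notin I$ as follows. If $m\ge2$, we take them in different cycles of $\tau$, so that $\tau\cdot(i\,j)$ has $m'=m-1$ cycles. If $m=1$, we take any such pair, and $\tau\cdot(i\,j)$ has $m'=2$ cycles. In this case $N\le b$ forces $h\ge1$ in \eqref{eq:RH}. In both cases $b-1-(N+m'-2)$ is even and non-negative. By Lemma~\ref{lem:cycles},
\begin{equation}\label{eq:factor}
\tau=c_1\cdots c_{b-1}\cdot(i\,j),
\end{equation}
where $c_1,\dots,c_{b-1}$ are transpositions generating a transitive group.

Shrink $D$ so that, up to time $\ell$, ray $j$ does not return to the caps, and ray $i$ returns to them only along its final radius. Let $D_1$ be a smaller concentric disc. Perturb the direction so that the corresponding segment $c\colon[0,\ell]\to\HH$ issuing from $z$ misses $F$. If the perturbation is small, ray $j$ still does not return to the caps, and the first return of ray $i$ is along a chord which reaches $f^{-1}(D_1)$ before time $\ell$.

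By Lemma~\ref{lem:replace}, we may replace $U$ by the covering with monodromy \eqref{eq:factor}. We place the first $b-1$ branch values inside $D_1$. We place the last one on $c$, between $\partial D_1$ and $\partial D$, and join it to the base point on $\partial D$ along $c$. Then $U_1=f^{-1}(D_1)$ is a round patch of degree $N$ and weight $b-1$. The two twins over $c$ from the remaining branch point $q$ leave $U$ along rays $i$ and $j$. With respect to $U_1$, a trajectory starting along the first has finite value, and the trajectory along the second has value $\infty$. So Lemma~\ref{lem:gain} applies.
\end{proof}

\begin{lem}\label{lem:saturated}
If $U$ is saturated, then $G$ is discrete and $d(\rho)=N$.
\end{lem}

\begin{proof}
Continuing $f$ along a path in $\widehat S$ from $P$ to $P$ gives $\gamma\circ f$ for some $\gamma\in G$, the \emph{holonomy} of the path. It is multiplicative and invariant under homotopy with fixed endpoints. The path develops to a path from $z$ to $\gamma z$. Since $z\notin F$, parallel connections have the same holonomy.

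A loop in $S$ based in $U$ can be cut into arcs inside and outside $U$. Extend the outside arcs radially to $P$ and pull them tight in $\widehat S$. This expresses each $\gamma\in G$ as a product of holonomies of connections. By saturation, every connection has a parallel one starting at any given point of $P$. Hence $\gamma$ is the holonomy of a \emph{chain}, that is, a continuous path made of connections.

Let $\gamma\ne1$, and take a shortest chain with holonomy $\gamma$. We claim that it develops to a geodesic. If not, two consecutive connections develop to segments forming an angle $\theta<\pi$. Replace the second by the parallel connection which starts at the same point and forms the angle $\theta$ with the first in $\widehat S$. Replace the later connections by parallel ones so as to obtain a chain again. The new chain has the same length and holonomy, but it is not locally shortest. Pulling it tight gives a shorter chain with holonomy $\gamma$, a contradiction.

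Thus $\gamma$ is the holonomy of a chain of length $\dist(z,\gamma z)$. There are finitely many chains of bounded length, so $G$ is discrete. Applying saturation to the first connection of this chain, we also see that every ray from $P$ in the direction of $\gamma z$ returns to $P$ within time $\dist(z,\gamma z)$.

Suppose that some $y\in\widehat S\setminus P$ develops into $Gz$. A shortest segment from $P$ to $y$ develops to a segment from $z$ to some $\gamma z\neq z$, and it does not return to $P$. We have just excluded this. So the fibre of the branched covering $\widehat S\to G\backslash\HH$ over the image of $z$ is exactly $P$. As $z\notin F$, the local degrees on this fibre add up to $N$. Comparing areas gives $d(\rho)=N$.
\end{proof}

\subsection{Completion of the proof}\label{ssec:completion}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:gather}, some deformation of $\sigma$ has a patch of weight $b$. The degree $N$ of any such patch satisfies $N\le b+1$ by \eqref{eq:RH}, and $N\le d(\rho)$ by Lemma~\ref{lem:necessary}. Choose the deformation and a round patch of weight $b$ with $N$ maximal. If $N\le b$, the patch is saturated by Lemma~\ref{lem:unsaturated}, and so $N=d(\rho)$ by Lemma~\ref{lem:saturated}.
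\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:necessary}. Assume (3), and take the patch $U$ given by Proposition~\ref{prop:main}. Its degree $N=\min\{b+1,d(\rho)\}$ satisfies $k_i\le N-1$ for all $i$. By \eqref{eq:RH} and Lemma~\ref{lem:cycles}, its boundary monodromy is a product of cycles of lengths $k_1+1,\dots,k_n+1$ generating a transitive group. These define a connected branched covering of $D$ with the same boundary as $U$ and with exactly $n$ branch points, of orders $k_1,\dots,k_n$. By Lemma~\ref{lem:replace}, substituting it for $U$ gives a deformation of $\sigma$ which lies in $\BH(\mu)$.
\end{proof}

\section{Geometrisation in prescribed strata}\label{sec:consequences}

\subsection{The discrete case}
We use \cite[Theorem 1]{Far}: a representation with discrete image and positive volume has cocompact image, and it is geometrisable if and only if it is faithful or $d(\rho)>1$.

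\begin{proof}[Proof of Theorem~\ref{thm:B}]
The conditions are necessary by \eqref{eq:GB} and Lemma~\ref{lem:necessary}. Conversely, they imply $\vol(\rho)>0$ and $d(\rho)\ge2$, so $\rho$ is the holonomy of some structure. Its total branching order is $b$ by \eqref{eq:GB}, and Theorem~\ref{thm:A} deforms it into $\BH(\mu)$. The pull-back of the resulting structure to the cover defined by $\rho^{-1}(H)$ is invariant under the deck group $G/H$, and each branch point has $[G:H]$ preimages of the same order.
\end{proof}

\subsection{The non-discrete case}
We use \cite[Theorem 1.4]{Lin}: almost every representation with non-zero Euler number has a branched developing map. Such a map preserves the orientation when the volume is positive.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $d(\rho)=\infty$, Theorem~\ref{thm:A} shows that (1) implies (2). Assume (2), and take a structure with a single cone point. The Delaunay decomposition of this point consists of convex geodesic polygons. Subdividing them by diagonals gives a geodesic triangulation with one vertex, and the developing map shows that it is $\rho$-positive.

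Assume (3). Map the triangles of $\widetilde S$ equivariantly, by homeomorphisms which agree on the edges, onto the corresponding geodesic triangles of $\HH$. Adjacent triangles are sent to opposite sides of their common edge. The map is therefore an orientation-preserving local homeomorphism off the vertices, and a branched covering near each vertex. This proves (1).

Finally, a discrete representation with $b>0$ is not faithful, since it would otherwise be Fuchsian. Faithful representations are dense \cite{DK}, so the non-faithful ones lie in a countable union of nowhere dense analytic subsets, which has measure zero. By Lin's theorem, almost every representation of Euler number $\chi(S)+b$ is therefore non-discrete and satisfies (1).
\end{proof}

\end{document}
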